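# Finite Bakry–Émery dimension and the second moment: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spener, Weber and Zacher proved that a jump operator on ℤ with a non-increasing kernel of finite second moment satisfies CD(0,d) for some finite d. We derive this, with a better bound on d, from a telescoping sum and the Cauchy–Schwarz inequality. An equally short argument with plane waves shows that a finite second moment is necessary, for every kernel. This replaces their counterexamples for fractional kernels and settles the critical case they left open. We also remove the monotonicity hypothesis from their theorem that the curvature cannot be positive.

## 1. Setting and results

A *kernel* is an even function $k:\mathbb Z\to[0,\infty)$ with $k(0)=0$ and $0<|k|_1:=\sum_j k(j)<\infty$. Write $\mathbb N=\{1,2,\dots\}$ and
$$
M=\sum_{n\ge1}n^2k(n),\qquad D_ju(x)=u(x+j)-u(x),\qquad Lu=\sum_{j\in\mathbb Z}k(j)D_ju .
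$$
The carré du champ of $L$ and its iterate are
$$
\Gamma(u)=\frac12\sum_{j\in\mathbb Z}k(j)|D_ju|^2,\qquad
\Gamma_2(u)=\frac14\sum_{j,l\in\mathbb Z}k(j)k(l)|D_jD_lu|^2. \tag{1}
$$
For bounded real $u$ these agree with the usual definitions [1]. The first formula is the expansion of $\frac12L(u^2)-uLu$. The second holds because $D_j$ commutes with $L$, so that $\frac12L\Gamma(u)-\Gamma(u,Lu)=\frac12\sum_jk(j)\Gamma(D_ju)$. As in [6], we use (1) for unbounded functions too, allowing the value $+\infty$.

The condition $CD(\kappa,d)$ means that
$$
\Gamma_2(u)(x)\ge\kappa\,\Gamma(u)(x)+\frac1d|Lu(x)|^2 \tag{2}
$$
for all $x$ and all admissible real $u$. Here $u$ is *admissible* if $\sum_jk(j)|u(x+j)|^p<\infty$, where $p=1$ if $\kappa=0$ (the $\Gamma$ term is then omitted) and $p=2$ otherwise. We say that $L$ has *finite dimension* if $CD(0,d)$ holds for some $d<\infty$.

### Known results

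Spener, Weber and Zacher [6] proved the following.

**(A)** If $k$ is non-increasing on $\mathbb N$ and $M<\infty$, then $CD(0,d)$ holds with $d=C_0|k|_1M/k(1)^2$, where $C_0$ is an absolute constant. This is their main positive result (Theorem 4.1). The proof reduces to even functions and estimates $u(1)$ separately. It then establishes a weighted Hardy-type inequality, by Young's inequality with a variable parameter and an absorption argument.

**(B)** If $k(j)=c|j|^{-1-\beta}$ with $0<\beta<2$, then $CD(0,d)$ fails for every finite $d$, even on finitely supported functions (Theorems 3.1 and 3.2). The proof estimates $\Gamma_2$ for the functions $|x|^{\beta-\varepsilon}$. It then controls a cut-off over eight regions of summation.

**(C)** If $k$ is non-increasing on $\mathbb N$, then $CD(\kappa,\infty)$ fails for every $\kappa>0$, even on finitely supported functions (Theorem 6.1). The proof treats thirteen regions of summation.

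They left three questions open: what happens at $\beta=2$, whether $M<\infty$ is necessary for finite dimension, and whether (C) holds without monotonicity.

The method of (B) was carried over to $\mathbb R^N$ in [7], and a nonlinear variant of (A) was proved in [5] by more involved estimates. Zacher's 2026 survey [8, Theorem 4.1] records (A) and (B), with $\beta=2$ not covered. I know of no simpler proofs of (A)–(C) than the original ones, and of no earlier answer to the three questions.

### What is new

**Theorem 1.** *If $k$ is non-increasing on $\mathbb N$ and $M<\infty$, then $CD(0,d)$ holds with*
$$
d=\frac{4M}{k(1)}.
$$

Since $|k|_1\ge2k(1)>0$, this implies (A) with $C_0=2$. It also removes the factor $|k|_1/k(1)$, which can be arbitrarily large. The constant 4 is within a factor 2 of optimal: for the discrete Laplacian, $M=k(1)=1$, and $u(x)=|x|$ gives $Lu(0)=\Gamma_2(u)(0)=2$.

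**Theorem 2.** *Let $k$ be any kernel with $M=\infty$. For every finite $d$, the inequality $CD(0,d)$ fails for some finitely supported function.*

**Theorem 3.** *Let $k$ be any kernel. For every $\kappa>0$, the inequality $CD(\kappa,\infty)$ fails for some finitely supported function.*

Theorems 2 and 3 contain (B) and (C) and answer all three questions. Theorems 1 and 2 together give a characterization.

**Corollary.** *If $k$ is non-increasing on $\mathbb N$, then $L$ has finite dimension if and only if $M<\infty$. For $k(j)=c|j|^{-1-\beta}$, this happens exactly when $\beta>2$.*

Theorem 2 also applies to the fractional discrete Laplacian $-(-\Delta)^{\beta/2}$ for $0<\beta<2$, whose kernel lies between two positive multiples of $|j|^{-1-\beta}$ [2, Theorem 1.1].

The proofs below use no result from the cited papers. We do not revisit the sparse kernels of [6, Section 5], which show that monotonicity cannot simply be dropped from Theorem 1.

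## 2. Proof of Theorem 1

By translation invariance we take $x=0$, and we may assume $\Gamma_2(u)(0)<\infty$. Put
$$
a_j=D_jD_1u(0)=u(j+1)-u(j)-\bigl(u(1)-u(0)\bigr).
$$
Replacing $u(x)$ by $u(-x)$ preserves $Lu(0)$ and $\Gamma_2(u)(0)$, and exchanges the contributions of $l=1$ and $l=-1$ in (1). So we may assume that $l=1$ contributes at most half of $\Gamma_2(u)(0)$, that is,
$$
\sum_{j\in\mathbb Z}k(j)a_j^2\le\frac{2}{k(1)}\,\Gamma_2(u)(0). \tag{3}
$$

For $n\ge1$ we have the telescoping identity
$$
u(n)+u(-n)-2u(0)=\sum_{j=1}^n(a_{j-1}-a_{-j}). \tag{4}
$$
For $j\ge1$ let $b_j=|a_j|+|a_{-j}|$ and $T_j=\sum_{n\ge j}k(n)$. Multiply (4) by $k(n)$ and sum over $n$. Since $a_0=0$, we get
$$
|Lu(0)|\le\sum_{n\ge1}k(n)\sum_{j=1}^nb_j=\sum_{j\ge1}T_jb_j .
$$
Because $k$ is non-increasing,
$$
T_j^2=\sum_{n\ge j}k(n)\Bigl(k(n)+2\sum_{j\le m<n}k(m)\Bigr)\le k(j)W_j,
\quad\text{where } W_j=\sum_{n\ge j}\bigl(2(n-j)+1\bigr)k(n). \tag{5}
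$$
The first $n$ odd numbers add up to $n^2$, so $\sum_{j\ge1}W_j=M$. By Cauchy–Schwarz and (3),
$$
|Lu(0)|^2\le\sum_{j\ge1}W_j\;\sum_{j\ge1}k(j)b_j^2\le2M\sum_{j\in\mathbb Z}k(j)a_j^2\le\frac{4M}{k(1)}\,\Gamma_2(u)(0).\qquad\blacksquare
$$

The idea of using the terms with $l=\pm1$ comes from [6]. The simplification is that the slope $u(1)-u(0)$ cancels in (4), so $Lu(0)$ is itself a linear combination of these terms. No estimate on the size of $u$ is needed, and the only remaining step is the count (5), which concerns the kernel alone.

## 3. Proofs of Theorems 2 and 3

Suppose (2) holds at $0$ for all finitely supported real functions. Then it holds at $0$ for every bounded real $u$: apply it to $u\mathbf 1_{[-R,R]}$ and let $R\to\infty$, using dominated convergence. Adding the inequalities for the real and imaginary parts extends it to bounded complex $u$. It therefore suffices to find **bounded complex** counterexamples.

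Let $H$ be the weighted $\ell^2$ space on the support of $k$, with inner product
$$
\langle f,g\rangle=\frac12\sum_jk(j)f(j)\overline{g(j)}.
$$
For real $\xi$ put
$$
e_\xi(x)=e^{i\xi x},\qquad \psi(\xi)=\sum_{j\in\mathbb Z}k(j)(1-\cos j\xi)=\|e_\xi-1\|^2 .
$$
Directly from the definitions and the evenness of $k$,
$$
Le_\xi(0)=-\psi(\xi),\qquad D_jD_le_\xi(0)=\bigl(e_\xi(j)-1\bigr)\bigl(e_\xi(l)-1\bigr). \tag{6}
$$
Moreover, $\psi(\xi)>0$ for all small $\xi>0$, and $\psi(\xi)\to0$ as $\xi\to0$.

**Proof of Theorem 2.** By Fatou's lemma, $\liminf_{\xi\to0}\psi(\xi)/\xi^2\ge M=\infty$. Hence the unit vectors $f_\xi=(e_\xi-1)/\sqrt{\psi(\xi)}$ satisfy
$$
|f_\xi(j)|\le\frac{|j\xi|}{\sqrt{\psi(\xi)}}\longrightarrow0\qquad(\xi\downarrow0)
$$
for every $j$. Finitely supported functions are dense in $H$, so $f_\xi\to0$ weakly.

Given $n$, we can therefore choose $\xi_1,\dots,\xi_n$ one after another so that $|\langle f_{\xi_p},f_{\xi_q}\rangle|\le1/n$ whenever $p\ne q$. Set
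$$
u=\sum_{p=1}^n\frac{e_{\xi_p}}{\psi(\xi_p)} .
$$
By (6), $Lu(0)=-n$ and $D_jD_lu(0)=\sum_pf_{\xi_p}(j)f_{\xi_p}(l)$. Expanding the square in (1) gives
$$
\Gamma_2(u)(0)=\sum_{p,q=1}^n\langle f_{\xi_p},f_{\xi_q}\rangle^2\le n+1. \tag{7}
$$
Thus $CD(0,d)$ would force $n^2\le d(n+1)$, which is false for large $n$. ∎

**Proof of Theorem 3.** By (1) and (6), $\Gamma(e_\xi)(0)=\psi(\xi)$ and $\Gamma_2(e_\xi)(0)=\psi(\xi)^2$. Any $\xi$ with $0<\psi(\xi)<\kappa$ gives a counterexample. ∎

The equality in (7) expresses the known fact that, on characters, the matrix of $\Gamma_2$ is the entrywise square of the matrix of $\Gamma$. See Junge and Zeng [4] for group algebras and Fontes [3] for the fractional Laplacian. The new observation is that an infinite second moment makes the vectors $f_\xi$ tend weakly to zero. The proof of Theorem 3 is an instance of the classical principle that positive curvature forces a spectral gap [1].

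## 4. Two extensions

Neither extension is needed above. They show that the same arguments cover two related results.

### Eventually monotone kernels

The following is stated in [6, Remark 4.2]. It extends the Corollary to eventually non-increasing kernels.

**Proposition 4.** *If $M<\infty$ and $k$ is non-increasing on $\{l,l+1,\dots\}$ for some $l\ge1$, then $L$ has finite dimension.*

*Proof.* Put $G=\Gamma_2(u)(0)^{1/2}$ and
$$
v(n)=u(n)+u(-n)-2u(0)=-D_nD_{-n}u(0).
$$
Then $Lu(0)=\sum_{n\ge1}k(n)v(n)$, and a single term of (1) gives $k(n)|v(n)|\le2G$. This settles the case of finitely supported $k$.

Otherwise $k(n)>0$ for all $n\ge l$. Now put $a_j=D_jD_lu(0)$ and $b_j=|a_j|+|a_{-j}|$. Then
$$
v(n)-v(n-l)=a_{n-l}-a_{-n}.
$$
For $n\ge l$, iterate this until the argument of $v$ lies in $[l,2l)$. This gives $|v(n)|\le2G/k(2l)+\sum_{j=l}^nb_j$, and hence
$$
|Lu(0)|\le\Bigl(2(l-1)+\frac{2T_l}{k(2l)}\Bigr)G+\sum_{j\ge l}T_jb_j .
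$$
Inequality (5) still holds for $j\ge l$, and $\sum_jk(j)a_j^2\le4G^2/k(l)$ by (1). By Cauchy–Schwarz, the last sum is at most $(8M/k(l))^{1/2}G$. ∎

### Euclidean space

Let $\nu$ be a symmetric Borel measure on $\mathbb R^N\setminus\{0\}$ with $\int\min(1,|h|^2)\,d\nu<\infty$. Define
$$
Lu(x)=\frac12\int\bigl(u(x+h)+u(x-h)-2u(x)\bigr)\,\nu(dh),\qquad
\Gamma_2(u)=\frac14\iint|D_hD_{h'}u|^2\,\nu(dh)\,\nu(dh').
$$

**Proposition 5.** *If $\int|h|^2\,d\nu=\infty$, then for every finite $d>0$ there is a real $u\in C_c^\infty(\mathbb R^N)$ with $|Lu(0)|^2>d\,\Gamma_2(u)(0)$.*

For $\nu(dh)=c|h|^{-N-\beta}dh$ with $0<\beta<2$, this recovers the result of [7] that the fractional Laplacian satisfies no $CD(0,d)$ with finite $d$.

*Proof.* Some coordinate, say the first, satisfies $\int h_1^2\,d\nu=\infty$. Follow the proof of Theorem 2 with $e_\xi(x)=e^{i\xi x_1}$ and $H=L^2(\nu/2)$. The unit vectors $f_\xi$ tend to zero uniformly on each annulus $\{1/r\le|h|\le r\}$. These annuli have finite measure and exhaust the space, so again $f_\xi\to0$ weakly. We obtain a finite sum $u$ of plane waves with $|Lu(0)|^2>d\,\Gamma_2(u)(0)$.

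Take a real $\chi\in C_c^\infty$ equal to 1 near the origin, and put $u_R=u\,\chi(\cdot/R)$. For $R\ge1$, these functions and their derivatives up to order two are uniformly bounded. Hence
$$
|D_hD_{h'}u_R(0)|\le C\min(1,|h|)\min(1,|h'|),
$$
with $C$ independent of $R$. Dominated convergence gives $\Gamma_2(u_R)(0)\to\Gamma_2(u)(0)$. The same bound with $h'=-h$ gives $Lu_R(0)\to Lu(0)$. So the strict inequality holds for $u_R$ when $R$ is large, and therefore for its real part or its imaginary part. ∎

## References

1. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
2. Ó. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea, J. L. Varona, Nonlocal discrete diffusion equations and the fractional discrete Laplacian, regularity and applications, *Adv. Math.* 330 (2018), 688–738.
3. R. Fontes, Bakry–Émery curvature of the fractional Laplacian via fractional Brownian covariance, arXiv:2602.19192.
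4. M. Junge, Q. Zeng, Noncommutative martingale deviation and Poincaré type inequalities with applications, arXiv:1211.3209.
5. S. Kräss, F. Weber, R. Zacher, Li–Yau and Harnack inequalities via curvature-dimension conditions for discrete long-range jump operators including the fractional discrete Laplacian, *Discrete Contin. Dyn. Syst.* 44 (2024), 1982–2028; arXiv:2201.04564.
6. A. Spener, F. Weber, R. Zacher, Curvature-dimension inequalities for non-local operators in the discrete setting, *Calc. Var. Partial Differential Equations* 58 (2019), Paper 171; arXiv:1903.00517.
7. A. Spener, F. Weber, R. Zacher, The fractional Laplacian has infinite dimension, *Comm. Partial Differential Equations* 45 (2020), 57–75; arXiv:1903.00521.
8. R. Zacher, Li–Yau and Harnack estimates for nonlocal diffusion problems, arXiv:2604.00645.
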